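\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\allowdisplaybreaks

\begin{document}
\title{How Much Divisibility Does Envy-Freeness Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $m$ indivisible items are divided among $n$ agents whose additive utilities for the items are i.i.d.\ on $[0,1]$. An envy-free allocation is known to be likely when $m\ge 2n$ is a multiple of $n$, whereas for $m$ far from every multiple the transition occurs at $\Theta(n\log n/\log\log n)$. We give one criterion that covers all remainders. Write $m=sn-k$ with $0\le k<n$, and let $p_s$ be the probability that $s$ items are worth more than $s-1$ to an agent. Under mild conditions on the distribution, we show that the transition occurs at $kp_s=(s\pm O(1))\log n$. In particular, we obtain the leading constant in the $n\log n/\log\log n$ bound. For uniform utilities we also treat every small $s$: the critical value of $k$ is $\Theta(s\cdot s!\log n)$ for all $s\ge3$, and for $s=2$ an envy-free allocation is likely to exist exactly when $k\le1$.
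\end{abstract}

\section{Introduction}

Sharing a collection of objects among people with different tastes is a basic problem in economics and computer science. A standard requirement on the outcome is \emph{envy-freeness}: nobody should prefer another person's share to her own \citep{Foley67}. Since this cannot always be achieved with indivisible items, \citet{DGK14} asked how likely it is to be achievable when the utilities are additive and random. They proved that, with $n$ agents, $m=\Omega(n\log n)$ items suffice.

\citet{MS20} discovered that the answer depends on divisibility. Their main theorem gives an envy-free allocation with high probability whenever $m\ge2n$ is a multiple of $n$. They also showed that existence is unlikely if $m$ is at distance at least $n^\epsilon$ from every multiple of $n$ and $m\le cn\log n/\log\log n$, for a small constant $c$. Later, \citet{MS21} proved that for densities bounded above and below, the round-robin algorithm succeeds once $m\ge Cn\log n/\log\log n$, for a large constant $C$. These results do not determine the constant, and they leave open the ``almost divisible'' case, which includes $m=3n-1$ and $m=3n+1$.

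In this paper, we locate the transition for all remainders at once. Write
\[
m=sn-k,\qquad s=\lceil m/n\rceil,\qquad 0\le k<n,
\]
and let $p_s$ be the probability that an agent values a given set of $s$ items at more than $s-1$. Assume that the distribution is polynomially bounded at 1, as in \citet{MS20}, and has a bounded density. We show that for some constant $C$, with high probability,
\begin{itemize}
\item an envy-free allocation exists if $kp_s\le(s-C)\log n$ (Theorem~\ref{thm:exist});
\item no envy-free allocation exists if $kp_s\ge(s+C)\log n$ (Theorem~\ref{thm:non}).
\end{itemize}
The density serves only to remove a small perturbation of $p_s$ from the first statement. The threshold for $k$ is therefore sharp whenever $m/n\to\infty$. It is also one-sided: falling slightly short of a multiple of $n$ is harmless, but exceeding one by a single item is not. For densities bounded above and below, it follows that existence becomes likely for all remainders at $m=(1+o(1))\,n\log n/\log\log n$ (Corollary~\ref{cor:constant}).

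For small $s$ the answer depends on the whole distribution, and we work it out for the uniform one, where $p_s=1/s!$ (Theorem~\ref{thm:uniform}). The critical value of $k$ is $\Theta(s\cdot s!\log n)$ for every $s\ge3$. For $s=2$, an envy-free allocation is likely at $m=2n-1$ and unlikely for all $m\le2n-2$.

\subsection{Related Work}

Apart from the papers above, the closest work is that of \citet{Wu26} on the subsidy needed to remove envy. For fixed $s\ge2$, $k\ge1$, and densities bounded above and below, Wu shows that the minimum subsidy is $k+o(n)$. This implies the case of Theorem~\ref{thm:non} in which $s$ is fixed and $k=\Omega(n)$, but does not decide existence when $k=o(n)$. Asymptotic envy-freeness has also been studied for asymmetric agents \citep{BG22} and for chores, where $m\ge2n$ suffices regardless of divisibility \citep{MS25}. Second moment arguments were used by \citet{GIMS25} for groups of agents and by \citet{Man26} for non-additive valuations, in regimes different from ours.

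We borrow several ideas. Giving agents nearly perfect items through a matching, and the first moment approach to non-existence, come from \citet{MS20}. Reweighting solutions to control a second moment goes back to \citet{AP04}. Spread distributions are central to the work of \citet{FKNP21}, and obtaining them by subsampling appears in \citet{PSSS22}.

\section{Preliminaries}

There is a set $N=[n]$ of agents and a set $M=[m]$ of items. The utilities $u_i(j)$ are drawn independently from a fixed distribution $\U$ on $[0,1]$, and $u_i(B)=\sum_{j\in B}u_i(j)$. An \emph{allocation} is a partition $(M_1,\dots,M_n)$ of $M$ into \emph{bundles}. It is \emph{envy-free} if $u_i(M_i)\ge u_i(M_{i'})$ for all $i,i'$. The number $m$ may depend arbitrarily on $n$, and \emph{with high probability} (whp) means with probability tending to 1 as $n\to\infty$. Logarithms are natural, and constants may depend on $\U$.

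It is convenient to work with the \emph{losses} $y_i(j)=1-u_i(j)$ and $y_i(B)=\sum_{j\in B}y_i(j)$. The \emph{column} of item $j$ is the vector of all agents' losses for $j$. Let $Y,Y_1,Y_2,\dots$ be independent copies of a loss, and let $D_t=Y_1+\dots+Y_t$. The following condition is assumed throughout.

\begin{definition}[\citealp{MS20}]
The distribution $\U$ is \emph{polynomially bounded at 1} if there are $\underline\theta,\overline\theta,q>0$ with $\underline\theta\alpha^q\le\Pr[Y<\alpha]\le\overline\theta\alpha^q$ for all $\alpha\in(0,1]$.
\end{definition}

We may take $\overline\theta\ge1$. Densities bounded above and below have $q=1$. We put
\[
p_s=\Pr[D_s<1],\qquad \delta=n^{-1/(2q)},\qquad \bar p_s=\Pr[D_s<1+\delta].
\]

\begin{lemma}\label{lem:tails}
\begin{enumerate}
\item[(a)] There is a constant $K$ with $\Pr[D_t\le x]\le(K(x/t)^q)^t$ for all $t\ge1$ and $x>0$. Also, $p_s\ge(\underline\theta s^{-q})^s$. Hence $p_s$, $\bar p_s$, and $\Pr[D_{s-2}<2]$ are all $s^{-qs}e^{O(s)}$.
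\item[(b)] For all sufficiently large $s$, we have $\Pr[D_s<2]\ge sp_s$.
\item[(c)] If $\U$ has a bounded density, then $\bar p_s\le(1+\delta e^{O(s)})p_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\E e^{-\lambda Y}=\int_0^\infty\lambda e^{-\lambda y}\Pr[Y<y]\,dy\le\overline\theta\,\Gamma(q+1)\lambda^{-q}$. Now apply Markov's inequality to $e^{-\lambda D_t}$ with $\lambda=t/x$. For the lower bound, require $Y_i<1/s$ for all $i$.

(b) If $D_s<1$, at least half of the $Y_i$ are below $2/s$. By symmetry, $p_s\le2\Pr[Y<2/s]\,p_{s-1}$. Iterating $t=\lceil2/q\rceil$ times gives $p_s=O(s^{-2})p_{s-t}$, while $\Pr[D_s<2]\ge p_tp_{s-t}$.

(c) Conditioning on $D_{s-1}$ gives $\bar p_s-p_s\le O(\delta)\Pr[D_{s-1}<2]$, and (a) applies.
\end{proof}

Next is a quantitative form of the local resilience of perfect matchings \citep{SV08,MS20}.

\begin{lemma}\label{lem:match}
Let $G$ be a random bipartite graph with $v$ vertices on each side and edge probability $p$. With probability at least $1-4v^2e^{-pv/16}$, it has a perfect matching even after the deletion of any subgraph of maximum degree less than $pv/4$.
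\end{lemma}

\begin{proof}
If no perfect matching remains, Hall's theorem gives sets on opposite sides, of sizes $a\le b$ with $a+b=v+1$, that span no remaining edge. They span fewer than $apv/4\le pab/2$ edges of $G$. By the Chernoff bound, this has probability at most $e^{-apv/16}$. There are at most $2v^{2a}$ choices of the sets, and we sum over $a\ge1$.
\end{proof}

We also use the lemma with \emph{demands}. Suppose that each agent demands at most $s$ items, the demands sum to the number $v\le n^2$ of items, and each agent--item pair is acceptable independently with probability $p$. Split each agent into one slot per demanded item, and couple so that each slot sees an edge independently with probability $p/s$. If $pv/s=\Omega(\log^2n)$, the demands can then be met by acceptable items with probability $1-n^{-\omega(1)}$.

Finally, call item $j$ \emph{excellent} for agent $i$ if $y_i(j)<\alpha_0:=n^{-0.9/q}$.

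\begin{lemma}\label{lem:rival}
Let $1\le t\le s=O(\log n)$. Fix a set of $\nu$ agents, and suppose that $t\ge3$ or $\nu=O(\log n)$. Whp, in every allocation that gives each of these agents $t$ excellent items, none of them envies another.
\end{lemma}

\begin{proof}
Envy would give agents $i\ne i'$ and a $t$-set $B$ of items excellent for $i'$ with $y_i(B)\le t\alpha_0$. By Lemma~\ref{lem:tails}(a), the expected number of such triples is at most $\nu^2(m\overline\theta Kn^{-1.8})^t\le\nu^2n^{-0.7t}=o(1)$.
\end{proof}

\section{Existence}

The goal of this section is the following result.

\begin{theorem}\label{thm:exist}
There is a constant $C$ such that if $k\bar p_s\le(s-C)\log n$, then whp an envy-free allocation exists. If $\U$ has a bounded density, the same holds with $p_s$ in place of $\bar p_s$.
\end{theorem}

The hypothesis forces $s\ge C$, so we may assume that $s$ exceeds any given constant. Some such restriction is needed. Indeed, suppose that $s$ is fixed, $1\le k=o(n)$, and the mean of $\U$ exceeds $1-1/s$. Then whp every agent values $M$ at more than $(s-1)n$, so an agent with fewer than $s$ items is envious. For $s=2$ this was observed by \citet{MS21}.

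\subsection{Overview}

Fix $k$ \emph{poor} agents, who will receive $s-1$ items each. The other agents are \emph{rich} and will receive $s$ items each. When $s=O(\log n)$ we have $s\alpha_0\le\delta$, so the allocation is envy-free provided that:
\begin{enumerate}
\item[(E1)] every poor agent receives only excellent items and envies no other poor agent;
\item[(E2)] every rich agent has loss less than 1 for her bundle and envies no other rich agent;
\item[(E3)] every poor agent has loss at least $1+\delta$ for every rich agent's bundle.
\end{enumerate}
The difficulty lies in (E3). A given bundle passes this test with probability about $e^{-kp_s}$, and there are about $n^s$ bundles, which explains the form of the threshold. However, we need to \emph{partition} the items into bundles that pass, and the tests of overlapping bundles are dependent.

We first construct a well-spread distribution on partitions satisfying (E2). We then show by a second moment computation that one of them satisfies (E3). For this we weight the bundles so that any two items of a bundle look independent, which cancels the contribution of all cycles in the overlap of two partitions.

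In the next three subsections, $s=O(\log n)$ is at least a large constant. We consider $h\in[n/4,n]$ rich agents and a \emph{pool} of $sh$ items. An \emph{assignment} is a partition $A=(A_1,\dots,A_h)$ of the pool into $s$-sets.

\subsection{A Spread Distribution for the Rich Agents}

\begin{definition}
A distribution on assignments is \emph{$\gamma$-spread} if $\Pr[j\in A_i\text{ for all }(i,j)\in F]\le\gamma^{|F|}$ for every set $F$ of agent--item pairs.
\end{definition}

\begin{lemma}\label{lem:spread}
Let $Q=2q+6$ and $\gamma=n^{-1+3/s}(\log n)^Q$. Whp over the utilities of the rich agents, there is a $\gamma$-spread distribution on assignments that satisfy (E2).
\end{lemma}

\begin{proof}
Define $\alpha$ by $\alpha^q=n^{-3/s}(\log n)^{-2q-3}$, and note that $s\alpha<1$. Mark each pair $(i,j)$ with $y_i(j)<\alpha$ independently with probability $\gamma_0=\log^2n/(n\Pr[Y<\alpha])\le\gamma/2$. Overall, pairs are marked independently with probability $\log^2n/n$. By Lemma~\ref{lem:match}, whp some assignment uses only marked pairs.

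The expected number of triples $(i,i',B)$ such that $i\ne i'$, the $s$-set $B$ is entirely marked for $i'$, and $y_i(B)\le s\alpha$ is at most
\[
n^2\binom{sh}{s}\Big(\frac{\log^2n}{n}\Big)^s(K\alpha^q)^s\le n^2(eK\alpha^q\log^2n)^s\le\frac1n .
\]
So whp there is a marked assignment satisfying (E2). By Markov's inequality, whp the utilities are such that this event has probability at least $1/2$ over the marks. For such utilities, sample the marks conditioned on the event and output a marked assignment satisfying (E2). A nonempty set $F$ is used with probability at most $2\gamma_0^{|F|}\le\gamma^{|F|}$.
\end{proof}

\subsection{A Pairwise Independent Weight}

\begin{lemma}\label{lem:weight}
There is a bounded symmetric function $w:[0,1]^s\to[0,\infty)$ such that
\begin{enumerate}
\item[(a)] $w(x)=0$ whenever $x_1+\dots+x_s<1+\delta$;
\item[(b)] $\E[w(Y_1,\dots,Y_s)\mid Y_1,Y_2]=1$;
\item[(c)] $\sigma^2:=\E(w(Y_1,\dots,Y_s)-1)^2\le(1+1/s)\bar p_s$.
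\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the indicator of $x_1+\dots+x_s<1+\delta$. For $J\subseteq[s]$, let $b_J$ be obtained from $b$ by averaging over the coordinates outside $J$. Choose a constant $\eta>0$ with $\Pr[Y\ge\eta]\ge1/2$, and put $\psi(x)=\mathbf1[x\ge\eta]/\Pr[Y\ge\eta]$. Define $w=1-b+g$, where
\[
g(x)=\sum_{|J|\le2}c_{|J|}\,b_J(x)\prod_{i\notin J}\psi(x_i),\qquad c_2=1,\quad c_1=-(s-2),\quad c_0=\binom{s-1}2 .
\]
If $g(x)\ne0$, then $\sum_i x_i\ge(s-2)\eta\ge2$. Thus $b$ and $g$ have disjoint supports, which proves (a). For $|J|\le2$ we have $b_J\le\Pr[D_{s-2}<2]$, so Lemma~\ref{lem:tails}(a) gives $|g|\le\bar p_se^{O(s)}$. As $\bar p_s$ decays superexponentially in $s$, we get $w\ge0$ and $\sigma^2=\bar p_s+\E g^2\le(1+1/s)\bar p_s$.

For (b), let $I=\{1,2\}$. Averaging over the coordinates outside $I$ turns the term of $J$ into $c_{|J|}b_{J\cap I}\prod_{i\in I\setminus J}\psi(x_i)$. We group the terms by $J\cap I$. The total coefficient is $c_2=1$ if $J\cap I=I$. It is $c_1+(s-2)c_2=0$ if $J\cap I$ is a given singleton, and $c_0+(s-2)c_1+\binom{s-2}2c_2=0$ if $J\cap I=\emptyset$. Hence $g$ averages to $b_I$, and $w$ averages to 1.
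\end{proof}

\subsection{Bounding the Second Moment}

\begin{proposition}\label{prop:second}
Fix a $\gamma$-spread distribution on assignments, and put $\xi=\exp\big(\frac{(1+1/s)k\sigma^2}{s-2}\big)$. If $\gamma\le n^{-0.9}$ and $n^2(s\gamma)^3\xi=o(1)$, then whp over the utilities of the poor agents, some assignment in the support satisfies (E3).
\end{proposition}

\begin{proof}
Every spread distribution has $\gamma\ge1/n$. The hypothesis therefore gives $s\gamma\xi=o(1)$, so $\xi\le n$ and $k\sigma^2\le s\log n$. Define
\[
Z=\E_A\ \prod_{a\text{ poor}}\ \prod_{i=1}^hw\big((y_a(j))_{j\in A_i}\big).
\]
We have $\E Z=1$, and $Z>0$ implies the conclusion. By Chebyshev's inequality, it suffices to prove that $\E Z^2\le1+o(1)$.

Let $A,A'$ be independent samples. Consider the $s$-regular bipartite multigraph whose $2h$ nodes are the bundles of $A$ and of $A'$, and in which each item joins the two bundles containing it. Give the items independent losses, and for a node $v$ let $f_v$ be the value of $f:=w-1$ on the losses of its items. As the poor agents are independent, $\E Z^2=\E_{A,A'}\Phi^k$, where
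\[
\Phi=\E\prod_v(1+f_v)=\sum_S\phi(S),\qquad \phi(S)=\E\prod_{v\in S}f_v,
\]
and $S$ ranges over all sets of nodes. Note that $\Phi\ge0$. The function $\phi$ has three properties:
\begin{itemize}
\item It is multiplicative over the components of the multigraph induced by $S$.
\item It vanishes if some node of $S$ has degree at most 2 in that multigraph, by Lemma~\ref{lem:weight}(b).
\item It satisfies $|\phi(S)|\le\sigma^{|S|}$, by the Cauchy--Schwarz inequality applied to the two sides.
\end{itemize}
Call $S$ a \emph{cluster} if it induces a connected multigraph of minimum degree at least 3. Then $\Phi\le\prod_{S\text{ cluster}}(1+|\phi(S)|)$, and so
\[
\Phi^k\le\exp(X_2+X_3+X_\infty).
\]
Here $X_2$, $X_3$, and $X_\infty$ are the sums of $k|\phi(S)|$ over clusters of size 2, of size between 3 and $L:=\lceil3\log n\rceil$, and of size above $L$, respectively. A node lies in at most $s^{2a}$ connected sets of size $a$, since each is traced by a walk of length $2(a-1)$. Also, $\sigma$ is smaller than any fixed negative power of $s$ once $s$ is large.

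\paragraph{Large clusters.} Since $s^2\sigma\le1/e$, we always have $X_\infty\le2nk\sum_{a>L}e^{-a}=o(1)$.

\paragraph{Clusters of size two.} Let $S=\{A_i,A'_{i'}\}$ with $|A_i\cap A'_{i'}|=r\ge3$. In the Hoeffding decomposition of $f$, let $z_t$ be the squared norm of the component on a given set of $t$ coordinates. By Lemma~\ref{lem:weight}(b), $z_0=z_1=z_2=0$. Therefore
\[
\phi(S)=\E\big(\E[f\mid Y_1,\dots,Y_r]\big)^2=\sum_{t\ge3}\binom rtz_t\le\frac{r-2}{s-2}\sum_{t\ge3}\binom stz_t=\frac{r-2}{s-2}\,\sigma^2 .
\]
Thus $e^{(1+1/s)X_2}$ is at most the product of $\xi^{r-2}$ over these clusters.

Now fix $A$. Each such cluster is described by a triple $(i,i',T)$ with $T=A_i\cap A'_{i'}$, and the sets $T$ of different clusters are disjoint. Sum over all collections of triples $(i,i',T)$ with $T\subseteq A_i$, $|T|\ge3$, and disjoint sets $T$. Since $A'$ is $\gamma$-spread, we obtain
\begin{equation}\label{eq:two}
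\E e^{(1+1/s)X_2}\le\prod_{(i,i',T)}\big(1+\gamma^{|T|}\xi^{|T|-2}\big)\le\exp\Big(n^2(s\gamma)^3\xi\sum_{t\ge0}(s\gamma\xi)^t\Big)=1+o(1).
\end{equation}

\paragraph{Clusters of intermediate size.} Take a maximal family of node-disjoint clusters with sizes in $[3,L]$, and suppose that it covers $\nu$ nodes. Every cluster counted by $X_3$ contains one of these nodes, so
\[
(s+1)X_3\le(s+1)k\nu\cdot2(s^2\sigma)^3\le0.01\,\nu\log n,
\]
where we used $k\sigma^2\le s\log n$.

A cluster of size $a$ contains at least $3a/2$ edges. Given $A$, we can witness it by listing its nodes and $\lceil3a/2\rceil$ of these edges, each specified by an item and the index of the bundle of $A'$ that contains it. There are at most $(2n)^a(sa^2)^{\lceil3a/2\rceil}$ possible witnesses. Node-disjoint clusters have witnesses with disjoint sets of items. Summing over collections of witnesses as before, and using $sL^2\gamma\le n^{-0.8}$, we get
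\begin{equation}\label{eq:three}
\E e^{(s+1)X_3}\le\exp\Big(\sum_{a=3}^L(2n^{1.01})^a(sL^2\gamma)^{3a/2}\Big)=1+o(1).
\end{equation}

H\"older's inequality with exponents $1+1/s$ and $s+1$ combines \eqref{eq:two} and \eqref{eq:three} into $\E e^{X_2+X_3}\le1+o(1)$, as required.
\end{proof}

\subsection{Putting Things Together}

When the poor agents are not too numerous, we let them choose first.

\begin{lemma}\label{lem:greedy}
Let $k\le3n/4$ and $2\le s=O(\log n)$. Whp, each poor agent can be given $s-1$ excellent items, by a procedure that looks only at the poor agents' utilities. Conditioned on its outcome, their losses for the remaining items can be coupled to be at least i.i.d.\ copies of $Y$.
\end{lemma}

\begin{proof}
In turn, each poor agent scans the available items and takes the first $s-1$ excellent ones. At least $sn/4$ items are always available, so whp all agents succeed by the Chernoff bound. Given the history, the remaining losses are independent, and each is distributed as $Y$ or as $Y$ conditioned on $Y\ge\alpha_0$.
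\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $s^*=(2/q)\log n/\log\log n$. If $s>s^*$, then $k\bar p_s\le1$ by Lemma~\ref{lem:tails}(a). If $s\le s^*$ and $\U$ has a bounded density, then $\bar p_s\le(1+n^{-\Omega(1)})p_s$ by Lemma~\ref{lem:tails}(c). So the second statement follows from the first after increasing $C$ by 1.

If $s\ge C_0\log n$ for a large constant $C_0$, we follow \citet{DGK14} and give each item to a random agent among those who value it most. An item contributes $(1-o(1))/n$ in expectation to $u_i(M_i)$. It contributes at most $\mu/(n-1)$ to $u_i(M_{i'})$, where $\mu<1$ is the mean of $\U$. The Chernoff and union bounds then give envy-freeness whp.

Assume now that $s<C_0\log n$. We check that the value of $\gamma$ in Lemma~\ref{lem:spread} meets the hypotheses of Proposition~\ref{prop:second}. For large $s$ we have $\gamma\le n^{-0.9}$ and
\[
\log\big(n^2(s\gamma)^3\big)\le-(1-9/s)\log n+(3Q+4)\log\log n .
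\]
If $s>s^*$, then $\xi=O(1)$ and we are done. If $s\le s^*$, then
\[
\log\xi\le\frac{(1+1/s)^2(s-C)}{s-2}\log n\le\Big(1-\frac{C-5}s\Big)\log n .
\]
In this case $\log(n^2(s\gamma)^3\xi)\le(3Q+4-q(C-14)/2)\log\log n$, which tends to $-\infty$ if $C$ is large. It remains to choose the pool.

\paragraph{The case $k\le3n/4$.} Serve the poor agents by Lemma~\ref{lem:greedy}, and let the pool consist of the remaining items. Lemma~\ref{lem:rival} gives (E1). Lemma~\ref{lem:spread} and Proposition~\ref{prop:second}, applied to the coupled i.i.d.\ losses, give (E2) and (E3).

\paragraph{The case $k>3n/4$.} Add dummy rich agents with independent utilities until there are $h=\lceil n/4\rceil$ rich agents, and fix a pool of $sh$ items. Find an assignment satisfying (E2) and (E3) as above, and release the items held by the dummies.

The poor agents have $(s-1)k\ge sh$ slots in total. By Lemma~\ref{lem:match}, whp the entire pool can be placed in these slots as excellent items. Fix such a placement and keep it only for the released items. So far we have examined only the columns of the pool. The number of empty slots equals the number $m-sh\ge n$ of items outside the pool, so a second application of Lemma~\ref{lem:match} fills them with excellent items. Lemma~\ref{lem:rival} again gives (E1).
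\end{proof}

\section{Non-Existence}

We now show that Theorem~\ref{thm:exist} is tight up to the value of $C$.

\begin{theorem}\label{thm:non}
There is a constant $C$ such that if $kp_s\ge(s+C)\log n$, then whp no envy-free allocation exists.
\end{theorem}

\citet{MS20} take a union bound over all $n^m$ allocations. We enumerate only the large bundles, which allows remainders as small as 1 and gives the right constant. The \emph{shortfall} of agent $i$ is $d_i=\max\{s-|M_i|,0\}$. Every allocation has total shortfall at least $k$, so the theorem follows from the next statement.

\begin{proposition}\label{prop:short}
Let $C$ be a large constant, and suppose that $k_0:=(s+C)\log n/p_s\le n$. Whp, every envy-free allocation has total shortfall less than $k_0$.
\end{proposition}

\begin{proof}
Since $p_s\ge1/n$, Lemma~\ref{lem:tails}(a) gives $s=o(\log n)$. Consider an envy-free allocation with total shortfall at least $k_0$. Let $t\ge1$ be the number of bundles with at least $s$ items, and choose an $s$-subset of each of them. An agent $a$ with $d_a\ge1$ has utility at most $s-d_a$, so $y_a(B)\ge d_a$ for every chosen set $B$. There are at most $\binom ms^t\le(en)^{st}$ choices of these disjoint sets. We claim that the relevant information about the agents can be specified in at most $n^{2t}$ ways, and that for each specification the required inequalities hold with probability at most $n^{-(s+5)t}$.

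If $t<n/\log n$, we specify the $t$ agents with no shortfall. The other $n-t$ agents must have loss at least 1 for each chosen set. This has probability at most $e^{-t(n-t)p_s}$, and $(n-t)p_s\ge(1-1/\log n)(s+C)\log n\ge(s+5)\log n$.

If $t\ge n/\log n$, we specify $\min\{d_a,2\}$ for every agent, in at most $3^n\le n^{2t}$ ways. The probability is at most $\exp(-t\sum_a\pi_a)$, where $\pi_a=\Pr[D_s<\min\{d_a,2\}]$. Let $s_1$ be such that Lemma~\ref{lem:tails}(b) holds for $s\ge s_1$. For such $s$ we have $\pi_a\ge d_ap_s$, so $\sum_a\pi_a\ge(s+C)\log n$. For $s<s_1$ we have $\pi_a\ge d_ap_s/s_1$, and the claim follows if $C\ge s_1(s_1+5)$.

The total probability is thus at most $\sum_{t\ge1}(e^sn^{-3})^t=o(1)$.
\end{proof}

Since $p_s$ and $\bar p_s$ are both $s^{-qs}e^{O(s)}$, Theorems~\ref{thm:exist} and~\ref{thm:non} have the following consequence, with no assumption on the density.

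\begin{corollary}\label{cor:constant}
Fix $b\in(0,1]$ and $\epsilon>0$. If $k\le n^{b+o(1)}$ and $m\ge(b/q+\epsilon)\,n\log n/\log\log n$, then whp an envy-free allocation exists. If $k\ge n^{b-o(1)}$ and $m\le(b/q-\epsilon)\,n\log n/\log\log n$, then whp none exists.
\end{corollary}

With $b=1$, the first part applies to every $m$, and the second applies in particular to $m\equiv1\pmod n$.

\section{Uniform Utilities}

For the uniform distribution, we can treat every value of $s$.

\begin{theorem}\label{thm:uniform}
Let $\U$ be uniform on $[0,1]$. There are constants $c,C>0$ such that the following hold whp.
\begin{enumerate}
\item[(a)] If $s\ge3$, an envy-free allocation exists when $k\le\max\{cs,s-C\}\cdot s!\log n$, and none exists when $k\ge(s+C)\cdot s!\log n$.
\item[(b)] If $m\le2n$, an envy-free allocation exists if and only if $m\in\{2n-1,2n\}$.
\end{enumerate}
\end{theorem}

The case $k=0$, $s\ge2$ is the theorem of \citet{MS20}. For $m<n$ some agent receives nothing, and for $m=n$ whp two agents share a favorite item. The next two subsections prove (a) and the remaining negative part of (b). The case $m=2n-1$ is handled in Appendix~\ref{app}.

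\subsection{The Case $s\ge3$}

We have $p_s=1/s!$. By Theorems~\ref{thm:exist} and~\ref{thm:non}, it suffices to prove existence when $3\le s\le2C$ and $1\le k\le0.005\log n$. Serve the poor agents by Lemma~\ref{lem:greedy}, so that (E1) holds by Lemma~\ref{lem:rival}, and let $y'\le y$ be the coupled uniform losses. The \emph{type} of a remaining item $j$ is the vector $(\lfloor7y'_a(j)\rfloor)_{a\text{ poor}}\in\{0,\dots,6\}^k$. There are at most $n^{0.01}$ types. Call a triple of types \emph{safe} if its sum is at least 8 in every coordinate. A bundle containing a safe triple satisfies (E3).

Let $h=n-k$. We partition the first $3h$ remaining items into safe triples. Whp, each type occurs $3h/7^k\pm n^{0.6}$ times among them. Let $x\ge n^{0.98}$ be the largest even integer such that every type occurs at least $3x$ times. Consider the triples
\[
(0,3,6),\ (1,4,4),\ (2,5,2),\ (3,6,0),\ (4,0,5),\ (5,1,3),\ (6,2,1).
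\]
Each has sum 9, and each digit occurs once in each position. Applying this list coordinatewise extends every type $\tau$ to a safe triple $(\tau,\tau',\tau'')$, and the maps $\tau\mapsto\tau'$ and $\tau\mapsto\tau''$ permute the non-constant types. Take $x$ copies of this triple for each non-constant $\tau$.

We identify the constant types with digits. Take $3x/2$ copies each of $(0,2,6)$, $(0,3,5)$, $(1,2,5)$, and $(1,3,4)$, and $x/2$ copies of $(4,4,4)$. We have now used $3x$ items of every type, except that only $3x/2$ items of the constant type 6 have been used. At most $n^{0.62}$ items of other types are left. Put each of them with two items of type 6, and group the remaining items of type 6 in threes.

Add $s-3$ of the other items to each triple, and give the resulting bundles to the rich agents. Now redistribute the items within each type, which preserves (E3). Each type has at least $n^{0.98}$ items, and we have not yet examined the rich agents' utilities. By Lemma~\ref{lem:match}, whp we can therefore give every rich agent only excellent items. Lemma~\ref{lem:rival} with $t=s$ yields (E2). \qed

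\subsection{The Case $n<m\le2n-2$}

We use the lower bound for up-right matching.

\begin{proposition}[\citealp{Shor86,RT88}]\label{prop:upright}
Draw $v$ red and $v$ blue points independently and uniformly from the unit square. Allow a red point to be matched only to a blue point above it and to its right. With probability tending to 1, every matching leaves $\Omega(\sqrt v\log^{3/4}v)$ red points unmatched.
\end{proposition}

For distinct agents $a,a'$, represent an item with utilities $(x,x')=(u_a(j),u_{a'}(j))$ by the red point $(2x-1,x')$ if $x>1/2$, and by the blue point $(1-2x,1-x')$ otherwise. The points are independent and uniform, with independent unbiased colors. Let $R_{a,a'}$ be the number of red points missed by a maximum up-right matching.

With probability at least $3/4$, both colors occur $m/2\pm\sqrt m$ times. Adding or removing a point changes $R_{a,a'}$ by at most 1, so Proposition~\ref{prop:upright} gives $\E R_{a,a'}=\Omega(\sqrt n\log^{3/4}n)$. By McDiarmid's inequality, $R_{a,a'}$ is below half its mean with probability $\exp(-\Omega(\log^{3/2}n))$. Hence whp $R_{a,a'}\ge\sqrt n$ for all $a,a'$.

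Almost surely, an envy-free allocation has no empty bundle. It therefore has at least $k\ge2$ singleton bundles, and by Proposition~\ref{prop:short} whp it has only $O(\log n)$ of them. Let $a$ and $a'$ hold singletons. Both value every bundle at most 1. So no bundle contains two red items, and any blue item that shares a bundle with a red item lies above it and to its right. This gives $R_{a,a'}=O(\log n)$, a contradiction. \qed

\section{Discussion}

We have shown that the existence of envy-free allocations is governed by comparing $kp_s$ with $s\log n$. This extends the existence theorem for multiples of $n$ to a range of remainders that is asymptotically optimal as $m/n\to\infty$. For uniform utilities, it leads to a classification of all pairs $(m,n)$ up to a constant factor in $k$.

Two questions remain. First, for fixed $s\ge3$ our bounds do not determine the constant in front of $\log n$. Doing so seems to require an analysis of the rare items that many poor agents value highly. Second, unlike the theorem of \citet{MS20}, Theorem~\ref{thm:exist} does not come with a polynomial-time algorithm. Near the threshold, only an $n^{-s+O(1)}$ fraction of the bundles satisfy (E3), and we do not know how to find them efficiently when $s$ grows.

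\appendix

\section{Proof of Theorem~\ref{thm:uniform} for $m=2n-1$}\label{app}

One agent will receive her favorite item, and each of the others will receive a pair. Set $\epsilon=10^{-3}$ and $K_0=10^5$. Given an agent, remove her favorite item. For $\rho\in[n-1]$, let $h_\rho$ and $l_\rho$ be her $\rho$-th most valuable and $\rho$-th least valuable remaining items. For a constant $c>0$, call the pair $\{h_\rho,l_{\rho'}\}$ \emph{admissible} if $\rho'\le\rho+K_0+c\sqrt\rho$. The agent is \emph{suitable} if she values every admissible pair at most as much as her favorite item.

\begin{lemma}\label{lem:suitable}
For some $c>0$, a given agent is suitable with probability $\Omega(n^{-0.6})$.
\end{lemma}

\begin{lemma}\label{lem:band}
Fix $c>0$ and the labels $h_\rho,l_\rho$. Whp, $n-1$ agents with independent uniform utilities can be given disjoint admissible pairs so that each has utility at least 1 and none envies another.
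\end{lemma}

These lemmas imply the result. Let $\pi$ be the probability in Lemma~\ref{lem:suitable} and $f=o(1)$ the failure probability in Lemma~\ref{lem:band}. Consider the first $\lceil\lambda/\pi\rceil\le n$ agents, where $\lambda=\min\{f^{-1/2},\log n\}$. The probability that none is suitable is at most $e^{-\lambda}$. The probability that one is suitable but Lemma~\ref{lem:band} fails for the other $n-1$ agents is at most $(\lambda+1)f$. Both are $o(1)$.

\begin{proof}[Proof of Lemma~\ref{lem:suitable}]
After division by the largest utility, the other $2n-2$ utilities are i.i.d.\ uniform. Order them by distance to $\{0,1\}$. Among the first $r$, let $W_r$ be the number below $1/2$ minus the number above $1/2$. Then $W$ is a simple random walk.

By the reflection principle, a Brownian motion at height 1 at time 1 stays above $1/2$ until time $T$ and ends above $\sqrt T$ with probability $\Theta(T^{-1/2})$. By Donsker's theorem, there are therefore integers $T\ge2$ and $r_0\ge16K_0^2$ with the following property. For $r\ge r_0$, a walk with $W_r\ge\sqrt r$ stays above $\sqrt r/2$ until time $Tr$ and has $W_{Tr}\ge\sqrt{Tr}$ with probability at least $T^{-0.6}$.

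Require the first $r_0$ steps to go up, and apply this property at the times $r_0,Tr_0,T^2r_0,\dots$. With probability $\Omega(n^{-0.6})$, we then have $W_r\ge K_0+c\sqrt r$ for all $r\ge r_0$, where $c=1/(4\sqrt T)$. Suppose that this occurs. If $h_\rho$ has rescaled utility $x>1/2$, it appears at a time $r\ge\max\{\rho,r_0\}$, so at least $\rho+W_r\ge\rho+K_0+c\sqrt\rho$ items have rescaled utility at most $1-x$. If $x\le1/2$, every $l_{\rho'}$ has rescaled utility at most $x\le1-x$.
\end{proof}

For Lemma~\ref{lem:band}, we use the following special case of a hypergraph matching theorem.

\begin{proposition}[{\citealp[Theorem~1.11]{DP22}}]\label{prop:dp}
Let $\Delta$ be sufficiently large. Consider a 3-uniform hypergraph in which every edge contains exactly one vertex of a set $I$, and any two vertices lie in at most $\log^2\Delta$ common edges. If all degrees in $I$ are at least $(1+\Delta^{-1/60})\Delta$ and all other degrees are at most $\Delta$, then some matching covers $I$.
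\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:band}]
Each agent $i$ will have a \emph{level} $t_i=o(1)$, and we say that she \emph{likes} item $j$ if $y_i(j)\le2t_i$. It suffices to give each agent $i$ an admissible pair of items, each of loss at most $t_i$, such that no other agent likes both items.

\paragraph{Setup.} Let $b=\lfloor n^{0.4}\rfloor$, $V=\lfloor n^{1/2-\epsilon}\rfloor$, and $T=\lfloor n^{0.1+2\epsilon}\rfloor$. Divide the indices $\rho$ into an initial interval of length $n_0\sim n^{1-\epsilon}$, followed by $S\sim n^{1/2-2\epsilon}$ \emph{segments} of length $Tb+4V$. In each segment, the first $4V$ $l$-items and the last $4V$ $h$-items are \emph{spare}. Its other items are divided, in order, into $T$ \emph{blocks}, each with $b$ $h$-items and $b$ $l$-items. Since $4V+b=o(\sqrt{n_0})$, a pair of an $h$-item and an $l$-item from the same segment is admissible whenever they lie in the same block or one of them is spare.

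There will be three classes of agents:
\begin{itemize}
\item $n_0$ \emph{early} agents, of level $\beta_0=n^{-1/2}\log n$;
\item $S(Tb-V)$ \emph{regular} agents, of level $\alpha=n^{-0.55}$;
\item $5SV$ \emph{late} agents, of level $\beta=n^{-1/2+\epsilon}\log^2n$.
\end{itemize}
These levels satisfy
\begin{equation}\label{eq:levels}
\sum_i(2t_i)^2=O(n^{-\epsilon}\log^4n)=o(n^{-\epsilon/2}).
\end{equation}
We fix the late agents now, and provisionally give all other agents level $\alpha$.

\paragraph{Step 1: The initial interval.} Cut this interval into pieces of length between $K_0/2$ and $K_0$. All $h$--$l$ pairs within a piece are admissible. By \eqref{eq:levels} and a union bound, whp the following holds in every piece: no agent likes five of its items, and fewer than $4/\epsilon$ agents like two or more. These agents together like fewer than $16/\epsilon<K_0/2$ items of the piece. Pairing each such item with an item that is not of this kind, we split the piece into $h$--$l$ pairs such that no agent likes both items of a pair.

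Condition on who likes which initial items. Whp, every such item is liked by at most $n^{0.6}$ agents, and every non-late agent likes at most $n^{0.46}$ of them. A non-late agent is a \emph{candidate} for a pair if her losses for both items are at most $\beta_0$, and no other initial pair has both her losses at most $2\beta_0$. An agent who likes neither item of the pair is a candidate with probability at least
\[
(\beta_0-2\alpha)^2\big(1-n_0(2\beta_0)^2-2\beta_0n^{0.46}\big)\ge\beta_0^2/2,
\]
independently of the other agents. There are at least $n/2$ such agents, so whp every pair has a candidate. No agent is a candidate for two pairs. Give each pair to one of its candidates and declare her early. The remaining non-late agents are regular.

The levels are now fixed, and the columns of all items in the segments are unexamined. By the Chernoff bound, whp these columns have the following properties.
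\begin{enumerate}
\item[(T1)] For each item, the number of agents in each class who like it, and the number of regular agents with loss at most $\alpha$ for it, are within a factor $1\pm n^{-0.1}$ of their means.
\item[(T2)] Each agent likes at most $n^{0.1}$ items in each segment, and each regular agent likes at most $\log n$ items in each block.
\end{enumerate}

\paragraph{Step 2: The regular agents.} Form a hypergraph whose edges are the triples $(i,h,l)$ such that $i$ is regular, $h$ and $l$ lie in the same block, both have loss at most $\alpha$ for $i$, and no other agent likes both. Each potential triple is an edge with probability $p=\alpha^2\prod_{i'\ne i}(1-4t_{i'}^2)\sim\alpha^2$. Put $\Delta_0=S(Tb-V)bp\sim n^{0.3}$.

A regular agent has an edge in a given block with probability at least $(1-O(b\alpha))b^2p$, by the Bonferroni inequality, and different blocks are independent. So whp every regular agent has degree at least $(1-O(n^{-0.1}))STb^2p\ge(1+n^{-3\epsilon}/2)\Delta_0$.

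Next, condition on the column of a block item $j$ satisfying (T1). Each of its $b$ possible partners lies in at most one edge with $j$. It does so independently of the other partners, with probability
\[
\sum_{i\text{ regular}:\,y_i(j)\le\alpha}\alpha\prod_{i'\ne i\text{ likes }j}(1-2t_{i'})=(1\pm O(n^{-0.1}))\,S(Tb-V)p .
\]
So whp every item has degree at most $\Delta:=(1+n^{-0.05})\Delta_0$. By (T2), all codegrees are at most $\log n$. Since $\Delta^{-1/60}=o(n^{-3\epsilon})$, Proposition~\ref{prop:dp} gives a matching that covers the regular agents. Choose such a matching uniformly at random, and allocate accordingly.

Each block has equally many unused $h$-items and $l$-items, and there are $SV$ unused $h$-items in the blocks altogether. By symmetry, the counts for the $ST$ blocks are exchangeable. The count $x$ for a segment is thus a sum of $T$ samples without replacement from a list of numbers in $[0,b]$, with mean $V$. By the inequality of \citet{Hoe63}, it lies in $[V/2,3V/2]$ with probability $1-e^{-\Omega(V/b)}$. Whp this holds for all segments.

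\paragraph{Step 3: First items of the late agents.} Join a late agent to an item if her loss for it is at most $\beta$. The probability that, for some $1\le z\le2SV$, some $z$ block items have at most $z$ neighbors is at most $\sum_z(2n^2e^{-3SV\beta})^z=o(1)$. By Hall's theorem, we can therefore match the $2SV$ unused block items to late agents.

From each segment take the first $4V-x$ spare $h$-items, which gives $3SV$ items in total. Their columns are unexamined, so by Lemma~\ref{lem:match} whp they can be matched to the other $3SV$ late agents. Each late agent $i$ now holds one item $j_i$.

\paragraph{Step 4: Second items of the late agents.} In each segment, we must match the $4V$ late agents holding $h$-items to the $4V$ spare $l$-items, and the $x$ late agents holding $l$-items to the $x$ remaining spare $h$-items. All resulting pairs are admissible. Fix one of these problems, and let $v\in[V/2,4V]$ be its size. The columns of its $v$ items are unexamined, and we condition on all columns used so far.

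Join agent $i$ to item $g$ if $y_i(g)\le\beta$, and delete this edge if another agent likes both $j_i$ and $g$. Since $v\beta=\Omega(\log^2n)$, Lemma~\ref{lem:match} solves the problem with probability $1-n^{-\omega(1)}$ provided that each vertex loses at most $\log n$ edges. It suffices to show that a given vertex violates this with probability $O(n^{-2})$.

By (T1) and \eqref{eq:levels}, we have $\sum_{i'\text{ likes }j_i}2t_{i'}\le n^{-\epsilon/2}$ for every $i$. Agent $i$ therefore loses an edge to each item independently with probability at most $\beta n^{-\epsilon/2}$. The expected number of lost edges is $o(1)$, and the Chernoff bound applies.

Now fix an item $g$. Draw an arc from each agent $i$ in the problem to every other agent who likes $j_i$. Call an arc \emph{active} if both of its ends like $g$. Every deleted edge at $g$ belongs to the tail of an active arc. The expected number of active arcs is at most $2\beta vn^{-\epsilon/2}\le n^{-\epsilon/3}$. With $z=12/\epsilon$, the probability that there are $z$ vertex-disjoint active arcs is thus at most $n^{-4}$. By (T2), each agent has at most $n^{0.1}$ incoming arcs, so the probability that some agent has $z$ active incoming arcs is at most $n(2\beta n^{0.1})^z\le n^{-4}$. If neither event occurs, then fewer than $2z$ agents meet all active arcs, and the active arcs have at most $2z+2z^2=O(1)$ tails.

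A union bound over the vertices of all $2S$ problems completes the proof.
\end{proof}

\end{document}
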